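\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\title[Ziegler spectra in weak dimension one]%
{Generic points in Ziegler spectra of rings of weak global dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 16D90, 03C60; Secondary: 16E60, 16G60, 18E10}
\keywords{Ziegler spectrum, sober space, elementary duality, flat module, ring epimorphism}

\newcommand{\Zg}{\operatorname{Zg}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\la}{\longrightarrow}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Rt}{\widetilde{R}}

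\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{constr}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{expl}[thm]{Example}

\begin{document}

\begin{abstract}
We show that the Ziegler spectrum of a ring need not be sober, and that an indecomposable pure-injective module need not have an elementary dual. Both phenomena occur over an algebra of weak global dimension one and of the least possible cardinality $\aleph_1$. We also construct a ring whose left and right Ziegler spectra are not homeomorphic, even after topologically indistinguishable points are identified. Finally, we transfer the first two results to finite dimensional algebras. In particular, a wild hereditary algebra over a field $k$ has a sober Ziegler spectrum if and only if $k$ is countable.
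\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

% ------------------------------------------------------------------------------
\section*{Introduction}

The modules over a ring $R$ can rarely be classified, but one can often say a great deal about the classes of modules defined by solvability conditions on systems of linear equations. Ziegler~\cite{Zie84} showed that these classes correspond to the closed subsets of a topological space $\Zg R$, whose points are the indecomposable pure-injective modules. This space has become a standard tool in model theory and representation theory~\cite{Pre09}, and its triangulated analogue underlies Krause's approach to smashing localizations~\cite{Kra00}.

Herzog~\cite{Her93} proved that the left and the right Ziegler spectrum of a ring have isomorphic lattices of closed sets. This isomorphism is called elementary duality, and it leaves three basic questions about the points (see~\cite[\S4]{Her93}, \cite[\S5.4]{Pre09} and~\cite{Gre13,GP19}). Is the Ziegler spectrum sober, that is, does every irreducible closed set have a generic point? Is elementary duality induced by a correspondence between points? Are the two spectra homeomorphic, at least once indistinguishable points are identified? A positive answer to the first question would settle the other two. Herzog proved sobriety for countable rings, Gregory~\cite{Gre13} for Pr\"ufer domains, and Gregory and Puninski~\cite{GP19} for serial rings. As far as we know, all three questions have remained open for general rings. We answer them in the negative.

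Our basic example has some features in common with the work of Bazzoni and \v{S}\v{t}ov\'{\i}\v{c}ek~\cite{BS17}. They use the fact that submodules of flat modules are flat in weak global dimension at most one to reduce smashing localizations to ordinary ring epimorphisms, such as the quotients by idempotent ideals. For a valuation domain they arrange the answer along the chain of idempotent ideals, and a decisive step is that descending families in this chain have limit points \cite[Proposition 5.9]{BS17}. Our algebra also has weak global dimension one and a descending chain of idempotent ideals, but it is not commutative. Flatness over it is a linear independence condition which we can control element by element, and the limit point turns out to exist on one side only.

Our main results are the following.

\begin{enumerate}
\item In Theorem~\ref{thm:main} we give, over any field, an algebra of weak global dimension one and of dimension $\aleph_1$ whose flat left modules form an irreducible closed set without a generic point. The dual closed set does have a generic point, and this point has no elementary dual. By Herzog's theorem, no countable ring behaves in this way.

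\item In Theorem~\ref{thm:non-homeo} we enlarge this algebra by an idempotent ideal so that its left and right Ziegler spectra become non-homeomorphic.

\item In Theorem~\ref{thm:wild} we show that, for an infinite field $k$, the Ziegler spectrum of the $3$-Kronecker algebra contains that of every $k$-algebra of dimension at most $|k|$ as a locally closed subspace. So does the spectrum of $k[x,y,z]/(x,y,z)^2$. Thus sobriety fails for finite dimensional commutative algebras over $\bbC$.

\item In Corollary~\ref{cor:hereditary} we determine which finite dimensional hereditary algebras have a sober Ziegler spectrum.
\end{enumerate}

The quiver in (1) is borrowed from Abrams, Bell and Rangaswamy~\cite{ABR14}, who used quivers of this kind to obtain prime Leavitt path algebras which are not primitive. The transfer method in (3) is a form of Prest's theory of interpretations~\cite{Pre96,Pre97}. What we add to it is a way of storing uncountably many generators in the eigenvalues of one operator. Note also that the lattices considered here are topologies by definition. Our results therefore differ in nature from the non-spatial frames of smashing ideals found by Barthel and Heard~\cite{BH26}.

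% ------------------------------------------------------------------------------
\section{The Ziegler spectrum and elementary duality}
\label{sec:prelim}

Rings are associative and unital. Modules are left modules unless we say otherwise, and right $R$-modules are identified with $R\op$-modules. Throughout, $k$ is a field and $M^* = \Hom_k(M,k)$. Our general reference is~\cite{Pre09}.

\subsection{Closed sets and supports}

A \emph{pp-formula} $\varphi$ over $R$ in $n$ free variables has the form $\exists y\,(Ax = By)$ for matrices $A,B$ over $R$. It defines a subgroup $\varphi(M) \subseteq M^n$ for each module $M$. A \emph{pair} $\varphi/\psi$ consists of two pp-formulas with $\psi(M) \subseteq \varphi(M)$ for all $M$. It is \emph{open} on $M$ if this inclusion is strict, and \emph{closed} on $M$ otherwise. The functor $M \mapsto \varphi(M)/\psi(M)$ commutes with products, direct sums and direct limits, and it is exact on pure exact sequences.

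\begin{defn}
The \emph{Ziegler spectrum} $\Zg R$ is the set of isomorphism classes of indecomposable pure-injective $R$-modules, which we call \emph{points}. A basis of open sets is given by the sets $(\varphi/\psi)$ of all points on which $\varphi/\psi$ is open. The \emph{support} $\Supp M$ of a module $M$ is the set of points $N$ such that every pair closed on $M$ is closed on $N$.
\end{defn}

We need the following standard facts; see~\cite{Zie84} and~\cite[Chapters 4 and 5]{Pre09}.

\begin{prop} \label{prop:ziegler}
Let $R$ be a ring and $M$ an $R$-module.
\begin{enumerate}
\item The set $\Supp M$ is closed, and a pair is open on $M$ if and only if it is open on some point of $\Supp M$. The closure of a point $N$ is $\Supp N$.
\item If $M'$ is a power of $M$, a pure submodule of $M$, or a quotient of $M$ by a pure submodule, then $\Supp M' \subseteq \Supp M$.
\item If a point $N$ has a non-zero pure submodule $G$, then $N$ is the pure-injective envelope of $G$, and the same pairs are open on $N$ and on $G$.
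\item For an ideal $I$, the space $\Zg(R/I)$ is the closed subspace of $\Zg R$ formed by the points annihilated by $I$.
\end{enumerate}
\end{prop}

\subsection{Generic points and duality}

A non-empty closed set is \emph{irreducible} if any two of its non-empty relatively open subsets meet. A \emph{generic point} of a closed set is a point whose closure is that set. We call a space \emph{sober} if every irreducible closed set has a generic point. We do not ask for uniqueness, since Ziegler spectra need not be $T_0$.

\begin{prop}[{\cite[\S4]{Her93}, \cite[\S\S1.3 and 5.4]{Pre09}}] \label{prop:herzog}
Let $R$ be a ring.
\begin{enumerate}
\item There is a duality $\varphi/\psi \mapsto D\psi/D\varphi$ between pairs over $R$ and over $R\op$, and an isomorphism $C \mapsto DC$ between the lattices of closed subsets of $\Zg R$ and $\Zg R\op$, such that $C$ meets $(\varphi/\psi)$ if and only if $DC$ meets $(D\psi/D\varphi)$.
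\item If $R$ is a $k$-algebra, then $D(\Supp M) = \Supp M^*$ for every module $M$.
\item If $R$ is countable, then $\Zg R$ is sober.
\end{enumerate}
\end{prop}

The inverse isomorphism is also denoted by $D$, so that (2) applies on both sides.

\begin{defn}
An \emph{elementary dual} of a point $N \in \Zg R$ is a generic point of $D(\Supp N) \subseteq \Zg R\op$, and symmetrically for points of $\Zg R\op$.
\end{defn}

Any map between the two spectra which induces $D$ must send each point to an elementary dual. The same holds after indistinguishable points are identified.

% ------------------------------------------------------------------------------
\section{Flat modules over a transfinite path algebra}
\label{sec:path}

In this section we construct the basic example.

\begin{constr} \label{constr:R}
Let $Q$ be the quiver whose vertices are the countable ordinals, with one arrow $a_{\alpha\beta}$ for each $\alpha < \beta < \omega_1$. We write $e_\alpha$ for the trivial paths and compose paths so that $a_{\alpha\beta} = e_\alpha a_{\alpha\beta} e_\beta$. No relations are imposed. Let
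\[ R = k \cdot 1 \oplus kQ \]
be the path algebra with a unit adjoined. It has dimension $\aleph_1$. For a module $F$ we put $F_\alpha = e_\alpha F$, so that $a_{\alpha\beta}$ maps $F_\beta$ to $F_\alpha$.

For a finite set $S \subseteq \omega_1$, let $R_S$ be the unital subalgebra generated by the $e_\alpha$ and $a_{\alpha\beta}$ with $\alpha,\beta \in S$. Then $R_S \cong kQ_S \times k$, where $Q_S$ is the full subquiver on $S$. So $R$ is the directed union of the finite dimensional hereditary algebras $R_S$, and every pair over $R$ has its coefficients in some $R_S$.
\end{constr}

We keep this notation until the end of Section~\ref{sec:non-homeo}.

\subsection{A linear criterion for flatness}

\begin{lem} \label{lem:flat}
The following are equivalent for an $R$-module $F$:
\begin{enumerate}
\item $F$ is flat;
\item for each $\alpha$, the map $\bigoplus_{\beta > \alpha} F_\beta \to F_\alpha$, $(y_\beta) \mapsto \sum a_{\alpha\beta} y_\beta$, is injective;
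\item $F$ is projective over $R_S$ for each finite $S$.
\end{enumerate}
In particular, $R$ has weak global dimension one.
\end{lem}

\begin{proof}
Condition (2) holds for $F = R$ because distinct paths are linearly independent. It passes to direct sums and direct limits, so (1) implies (2).

A representation of a finite acyclic quiver is projective if and only if, at each vertex, the map from the direct sum over all incoming arrows is injective. Hence (2) and (3) are equivalent. Finally, (3) implies (1) since $F = \varinjlim_S R \otimes_{R_S} F$.

Condition (2) is inherited by submodules, so the weak global dimension is at most one. It is not zero, as the simple module at the vertex $1$ violates (2).
\end{proof}

Condition (2) says that certain pairs are closed on $F$. Thus
\[ Z = \{ N \in \Zg R \mid N \textrm{ is flat} \} \]
is a closed set, and $\Supp F \subseteq Z$ for every flat module $F$. We also consider the basic open sets
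\[ U_\beta = \{ N \in \Zg R \mid N_\beta \ne 0 \}, \]
which come from the pairs $(e_\beta x = x)/(x = 0)$.

\begin{lem} \label{lem:opens}
Let $\varphi/\psi$ be a pair with coefficients in $R_S$ which is open on some flat $R$-module. If $F$ is flat and $F_\beta \ne 0$ for some $\beta$ greater than all elements of $S$, then $\varphi/\psi$ is open on $F$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:flat}, a flat $R$-module is a direct sum of indecomposable projective $R_S$-modules. So the pair is open on one of these, and it suffices to show that each of them occurs in $F$.

For $\alpha \in S$, the multiplicity of $R_S e_\alpha$ in $F$ is the dimension of
\[ F_\alpha \Big/ \sum_{\gamma \in S,\ \gamma > \alpha} a_{\alpha\gamma} F_\gamma. \]
As $\beta \notin S$, Lemma~\ref{lem:flat}(2) shows that $a_{\alpha\beta}$ embeds $F_\beta$ in this space. The remaining indecomposable projective belongs to the factor $k$ of $R_S$. Its multiplicity is the dimension of $(1 - \sum_{\alpha \in S} e_\alpha)F$, and this space contains $F_\beta$.
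\end{proof}

\begin{prop} \label{prop:irreducible}
The closed set $Z$ is irreducible and meets every $U_\beta$. If $F$ is flat and $F_\beta \ne 0$ for all $\beta$, then $\Supp F = Z$. In particular $\Supp R = Z$.
\end{prop}

\begin{proof}
Let $F$ be as in the statement. By Lemma~\ref{lem:opens}, a pair which is closed on $F$ is closed on all flat modules. Hence $Z \subseteq \Supp F$, and we already know the other inclusion. Taking $F = R$ and using Proposition~\ref{prop:ziegler}(1), we get $Z \cap U_\beta \ne \emptyset$ for all $\beta$. By Lemma~\ref{lem:opens} again, each non-empty set of the form $Z \cap (\varphi/\psi)$ contains $Z \cap U_\beta$ for all sufficiently large $\beta$. So any two such sets meet.
\end{proof}

\subsection{Countable pure submodules}

Uncountably many arrows act into each space $F_\alpha$. In a flat module, however, any one element involves only finitely many of them. This gives much smaller pure submodules than the size of $R$ would suggest.

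\begin{lem} \label{lem:pure}
Let $F$ be a flat module and $x \in F_\delta$ for some $\delta$. Then $x$ lies in a pure submodule of $F$ of at most countable dimension.
\end{lem}

\begin{proof}
The module $Re_\beta$ has a basis indexed by the finite increasing sequences of ordinals ending in $\beta$, and there are only countably many of those. So countably many elements of $\bigcup_\beta F_\beta$ generate a submodule of at most countable dimension.

Put $G^0 = Rx$, and suppose that we have a submodule $G^n$ of at most countable dimension. Then $G^n_\alpha \ne 0$ for only countably many $\alpha$. For each such $\alpha$ choose a basis of the space
\[ G^n_\alpha \cap \sum_{\beta > \alpha} a_{\alpha\beta} F_\beta, \]
and write each basis element as a finite sum $\sum a_{\alpha\beta} y_\beta$ with $y_\beta \in F_\beta$. Let $G^{n+1}$ be generated by $G^n$ and all these $y_\beta$. It again has at most countable dimension, and so does $G = \bigcup_n G^n$.

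We claim that $F/G$ satisfies Lemma~\ref{lem:flat}(2). Suppose that $z_\beta \in F_\beta$ are almost all zero and $\sum_\beta a_{\alpha\beta} z_\beta \in G$. This sum lies in some $G^n_\alpha$, so it is a linear combination of the basis elements chosen above. Since $F$ satisfies Lemma~\ref{lem:flat}(2), each $z_\beta$ is the same linear combination of the corresponding elements $y_\beta$. Hence $z_\beta \in G^{n+1}$, which proves the claim. Thus $F/G$ is flat and $G$ is pure in $F$.
\end{proof}

\begin{prop} \label{prop:bounded}
For each $N \in Z$ there is $\gamma < \omega_1$ such that $N_\beta = 0$ for all $\beta \ge \gamma$.
\end{prop}

\begin{proof}
We may assume that $N_\delta \ne 0$ for some $\delta$. By Lemma~\ref{lem:pure}, $N$ has a non-zero pure submodule $G$ of at most countable dimension. The countably many $\beta$ with $G_\beta \ne 0$ are bounded in $\omega_1$. By Proposition~\ref{prop:ziegler}(3), $G_\beta = 0$ implies $N_\beta = 0$.
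\end{proof}

\subsection{The dual closed set}

For right modules the arrows act in the direction of increasing ordinals. Let $C$ be the right $R$-module with basis $(c_\alpha \mid \alpha < \omega_1)$ such that $c_\alpha e_\alpha = c_\alpha$ and $c_\alpha a_{\alpha\beta} = c_\beta$, while all other vertices and arrows annihilate $c_\alpha$. A non-zero submodule of $C$ contains some $c_\alpha$, and then it contains $c_\beta$ for all $\beta \ge \alpha$. So $C$ is uniform, and its injective envelope $E$ is a point of $\Zg R\op$.

\begin{thm} \label{thm:main}
Let $k$ be any field and let $R$ be the algebra from Construction~\ref{constr:R}.
\begin{enumerate}
\item The irreducible closed set $Z \subseteq \Zg R$ has no generic point. In particular, $\Zg R$ is not sober.
\item The indecomposable injective right module $E$ is a generic point of $DZ$. In particular, $E$ has no elementary dual.
\end{enumerate}
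\end{thm}

\begin{proof}
(1) By Proposition~\ref{prop:irreducible}, a generic point of $Z$ would lie in $U_\beta$ for all $\beta$. This contradicts Proposition~\ref{prop:bounded}.

(2) For $\alpha < \omega_1$ and a finite set $T$ of ordinals greater than $\alpha$, left multiplication by the arrows $a_{\alpha\beta}$ gives a monomorphism of right modules $\bigoplus_{\beta \in T} e_\beta R \to e_\alpha R$. Since $E$ is injective, the induced map $Ee_\alpha \to \bigoplus_{\beta \in T} Ee_\beta$ is surjective. Passing to dual spaces, we see that $E^*$ satisfies Lemma~\ref{lem:flat}(2) and hence is flat.

Moreover, $e_\beta E^* = (Ee_\beta)^* \ne 0$ for all $\beta$. So $\Supp E^* = Z$ by Proposition~\ref{prop:irreducible}, and $\Supp E = DZ$ by Proposition~\ref{prop:herzog}(2). An elementary dual of $E$ would be a generic point of $Z$.
\end{proof}

\begin{rem}
Let $I_\gamma$ be the ideal generated by all $e_\beta$ with $\beta \ge \gamma$. These ideals are idempotent and form a descending chain with zero intersection. By~\cite[Lemma 3.5 and Theorem 3.10]{BS17}, the maps $R \to R/I_\gamma$ are homological epimorphisms and define a chain of smashing localizations of the derived category of $R$. Proposition~\ref{prop:bounded} says that $Z$ is the union of the proper closed subsets $Z \cap \Zg(R/I_\gamma)$. So the flat left modules provide no point at the limit of this chain, whereas the injective right modules provide $E$.
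\end{rem}

% ------------------------------------------------------------------------------
\section{Left and right spectra which are not homeomorphic}
\label{sec:non-homeo}

Theorem~\ref{thm:main} shows that no homeomorphism induces elementary duality. To exclude all homeomorphisms, we enlarge the ring so that the topology itself singles out $Z$. By a \emph{minimal open set} we mean a minimal non-empty one.

\subsection{Absence of minimal open sets}

\begin{lem} \label{lem:no-atoms}
The space $\Zg R$ has no minimal open set.
\end{lem}

\begin{proof}
Let $(\varphi/\psi)$ be non-empty, where the pair has coefficients in $R_S$. Every $R_S$-module is a direct limit of finite dimensional ones, so the pair is open on a finite dimensional indecomposable $R_S$-module $M$. We view $M$ as an $R$-module with $M_\gamma = 0$ for $\gamma \notin S$. Choose $\beta$ greater than all elements of $S$.

If $M_\alpha = 0$ for all $\alpha$, let $M'$ be the simple module at $\beta$. Otherwise $M = \bigoplus_{\alpha \in S} M_\alpha$, and we choose a non-zero $m \in M_\alpha$ for some $\alpha \in S$. In this case we let $M' = M \oplus km'$, where $m' = e_\beta m'$, $a_{\alpha\beta} m' = m$, and all other arrows annihilate $m'$. This module is indecomposable. Indeed, in any decomposition one summand contains $M$, so the other is contained in $km'$, and $km'$ is not a submodule.

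In both cases $M$ is a summand of $M'$ over $R_S$. Finite dimensional modules are pure-injective, so $M$ and $M'$ are points of $(\varphi/\psi)$. Since $M' \in U_\beta$ and $M \notin U_\beta$, the set $(\varphi/\psi) \cap U_\beta$ is a non-empty proper open subset of $(\varphi/\psi)$.
\end{proof}

\subsection{Adjoining an isolated point}

\begin{constr} \label{constr:Rt}
Let $V = R^{(\bbN)}$ be the free module of countable rank, and let $I$ be the ideal of $\End_k(V)$ formed by the operators of finite rank. Every non-zero element of $R$ acts on $V$ with infinite rank, so we obtain a subalgebra
\[ \Rt = R \oplus I \subseteq \End_k(V) \qquad \textrm{with} \qquad \Rt/I = R. \]
For $w \in V$ and $g \in V^*$ we denote by $[w,g] \in I$ the operator $u \mapsto g(u)w$. Fix $v \in V$ and $f \in V^*$ with $f(v) = 1$. Then $\varepsilon = [v,f]$ is an idempotent which generates the ideal $I$, and $V \cong \Rt\varepsilon$ is a projective $\Rt$-module.
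\end{constr}

\begin{lem} \label{lem:socle}
Let $N$ be an $\Rt$-module. Then the map
\[ V \otimes_k \varepsilon N \la N, \qquad w \otimes n \longmapsto [w,f]\,n \]
is a pure embedding of $\Rt$-modules with image $IN$.
\end{lem}

\begin{proof}
The map is $\Rt$-linear. Its image is $IN$ since $[w,g]\,n = [w,f][v,g]\,n$ and $[v,g]\,n \in \varepsilon N$. Suppose that $\sum [w_i,f]\,n_i = 0$ with linearly independent $w_i \in V$ and with $n_i \in \varepsilon N$. Applying $[v,g]$, where $g(w_i) = \delta_{ij}$, we get $n_j = 0$. So the map is injective.

To prove purity, let $A$ be an $r \times s$ matrix over $\Rt$ and $b \in (IN)^r \cap AN^s$. Write $b = \sum_j b_j \otimes n_j$ with $b_j \in V^r$ and linearly independent $n_j \in \varepsilon N$. It suffices to show that all $b_j$ lie in $AV^s$. If one of them does not, there is a linear form $g = (g_1,\dots,g_r)$ on $V^r$ which vanishes on $AV^s$ but not on that $b_j$. The row $\rho = ([v,g_1],\dots,[v,g_r])$ satisfies $\rho A = 0$, and hence $\rho b = 0$. On the other hand $\rho b = \sum_j g(b_j)\, n_j \ne 0$, a contradiction.
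\end{proof}

\begin{prop} \label{prop:boundary}
The open set $O = \{ N \in \Zg\Rt \mid \varepsilon N \ne 0 \}$ consists of one point, and it is the only minimal open subset of $\Zg\Rt$. Its complement is $\Zg R$ and its boundary is $Z$.
\end{prop}

\begin{proof}
The set $O$ is non-empty because $\varepsilon V \ne 0$. If $N \in O$, then $N$ contains $V$ as a pure submodule by Lemma~\ref{lem:socle}. By Proposition~\ref{prop:ziegler}(3), $N$ is the pure-injective envelope of $V$. So $O$ is a single point, and its closure is the support $\Supp_{\Rt} V$ of $V$ in $\Zg\Rt$.

The complement of $O$ is $\Zg R$ by Proposition~\ref{prop:ziegler}(4). Any other minimal open set would be disjoint from $O$ and thus minimal open in $\Zg R$. This is excluded by Lemma~\ref{lem:no-atoms}.

It remains to prove that $\Supp_{\Rt} V \cap \Zg R = Z$. Let $N$ belong to the left hand side. Every pair with coefficients in the subring $R$ which is closed on $V$ is closed on $N$. Since $V$ is flat over $R$, so is $N$. Hence $N \in Z$.

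For the converse, consider $W = V^{\bbN}$. By Lemma~\ref{lem:socle}, $IW$ is the pure submodule $V \otimes_k k^{\bbN}$ of $W$, embedded in the canonical way. By Proposition~\ref{prop:ziegler}(2) and (4), the support of $W/IW$ is contained in $\Supp_{\Rt} V \cap \Zg R$. Let $\varphi/\psi$ be a pair over $R$ which is open on $R$. Then the vector space $H = \varphi(V)/\psi(V)$ is infinite dimensional. By purity, the value of the pair on $W/IW$ is the cokernel of the canonical map
\[ H \otimes_k k^{\bbN} \la H^{\bbN}. \]
This cokernel is non-zero, since the image consists of the sequences which span a finite dimensional subspace of $H$. Thus every pair which is open on $R$ is open on $W/IW$, and $Z = \Supp R \subseteq \Supp(W/IW)$.
\end{proof}

\begin{thm} \label{thm:non-homeo}
The algebra $\Rt$ has weak global dimension one, and the spaces $\Zg\Rt$ and $\Zg\Rt\op$ are not homeomorphic. They remain non-homeomorphic after topologically indistinguishable points are identified.
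\end{thm}

\begin{proof}
Minimal open sets and the boundaries of open sets can be described in terms of the lattice of closed sets alone. By Propositions~\ref{prop:herzog}(1) and~\ref{prop:boundary}, the space $\Zg\Rt\op$ therefore has a unique minimal open set, and its boundary is the elementary dual of $Z$ over $\Rt$.

As $Z$ is the support of the $\Rt$-module $R = \Rt/I$, this dual is $\Supp R^*$. It is the same subspace of $\Zg R\op$ as the dual $DZ$ taken over $R$. By Theorem~\ref{thm:main}, the boundary of the unique minimal open set thus has a generic point in $\Zg\Rt\op$ and has none in $\Zg\Rt$. This property is preserved by homeomorphisms and is not affected by identifying indistinguishable points.

For the weak dimension, note that each $x \in I$ lies in $Ix \cap xI$. Hence $R$ is flat over $\Rt$, and $J \cap I = IJ$ for every left ideal $J$ of $\Rt$. The module $IJ$ is projective by Lemma~\ref{lem:socle}. The module $J/IJ$ is a left ideal of $R$, so it is flat over $R$ and then over $\Rt$. Thus $J$ is flat. Finally, $\Rt$ is not von Neumann regular because its quotient $R$ is not.
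\end{proof}

% ------------------------------------------------------------------------------
\section{Finite dimensional algebras over uncountable fields}
\label{sec:wild}

The algebra $R$ has uncountably many generators. We now show that an uncountable base field can take over their role.

\subsection{Encoding one ring in another}

\begin{defn} \label{def:encode}
A ring $\Lambda$ \emph{encodes} a ring $A$ if one can assign to each $A$-module $M$ a $\Lambda$-module $G(M)$, containing $M$ as an additive subgroup, so that the following are equivalent for every $n$ and every family of subgroups $H(M) \subseteq M^n$:
\begin{enumerate}
\item[(a)] there is a pp-formula $\varphi$ over $A$ with $H(M) = \varphi(M)$ for all $M$;
\item[(b)] there is a pp-formula $\theta$ over $\Lambda$ with $H(M) = \theta(G(M))$ for all $M$.
\end{enumerate}
\end{defn}

Encoding is transitive. To verify that (a) implies (b), it is enough to define by pp-formulas over $\Lambda$ the subgroup $M$ and the graphs of a set of ring generators of $A$ acting on $M$.

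The next result is of the kind proved in~\cite{Pre97}. We also need its compatibility with duality, so we give a proof in Appendix~\ref{sec:abelian}.

\begin{prop} \label{prop:transfer}
If $\Lambda$ encodes $A$, then $\Zg A$ and $\Zg A\op$ can be identified with locally closed subspaces of $\Zg\Lambda$ and $\Zg\Lambda\op$, respectively, in such a way that
\[ D\big(\overline{C}\big) = \overline{DC} \]
for every closed set $C \subseteq \Zg A$. Here the closures are taken in the spectra of $\Lambda$ and $\Lambda\op$.
\end{prop}

\begin{lem} \label{lem:encode}
The following hold.
\begin{enumerate}
\item If there is a ring epimorphism $\Lambda \to M_n(A)$, then $\Lambda$ encodes $A$.
\item The algebra $k[x,y,z]/(x,y,z)^2$ encodes the free algebra $k\langle X,Y \rangle$.
\item If $k$ is infinite, then $k\langle X,Y \rangle$ encodes every finitely generated $k$-algebra.
\end{enumerate}
\end{lem}

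\begin{proof}
In (1) and (2), $G(M)$ will be a finite power of $M$ on which $\Lambda$ acts by matrices over the encoded ring, and $M$ will be one of the coordinates. So (b) implies (a) in Definition~\ref{def:encode}, and we only have to check the converse.

(1) Let $h\colon \Lambda \to M_n(A)$ be the epimorphism. We put $G(M) = M^n$ and identify $M$ with the first coordinate. Every $s \in M_n(A)$ has a Mazet presentation; see~\cite[Proposition 5.11 and Definition 5.13]{BS17}. That is, there are a row $\xi$ and a column $\zeta$ over $M_n(A)$, and matrices $P,B,P'$ over $\Lambda$, such that
\[ s = \xi\, h(B)\, \zeta, \qquad h(P) = \xi\, h(B), \qquad h(P') = h(B)\, \zeta. \]
For $m,m' \in G(M)$ we then have $m' = sm$ if and only if there is a column $u$ with $Bu = P'm$ and $Pu = m'$. Indeed, $u = \zeta m$ solves the first equation, and any solution satisfies $Pu = \xi P'm = sm$. It remains to apply this to the matrices $s = ae_{11}$ with $a \in A$.

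(2) Put $G(M) = M \oplus M$, and let $x,y,z$ send $(u,u')$ to $(0,u)$, $(0,Xu)$ and $(0,Yu)$, respectively. We identify $M$ with $0 \oplus M = xG(M)$. Then $m' = Xm$ if and only if $xw = m$ and $yw = m'$ for some $w$, and similarly for $Y$.

(3) Let $g_1,\dots,g_n$ generate $A$. Send $X$ to a diagonal matrix with pairwise distinct entries from $k$, and $Y$ to
\[ \sum_{i \le n} g_i e_{ii} + \sum_{i<n} (e_{i,i+1} + e_{i+1,i}). \]
The image contains all $e_{ii}$, hence all $e_{ij}$ and $g_ie_{ii}$. So $k\langle X,Y \rangle \to M_n(A)$ is surjective and (1) applies.
\end{proof}

\subsection{Eigenvalues as generators}

Let $\Gamma$ be the path algebra over $k$ of the quiver with vertices $1,2$, a loop $t$ at $1$, and two arrows $p,q\colon 1 \to 2$. A $\Gamma$-module consists of a $k[t]$-module $N$, a vector space $M$ and two linear maps $p,q\colon N \to M$.

\begin{prop} \label{prop:universal}
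If $k$ is infinite, then $\Gamma$ encodes every $k$-algebra $A$ with $\dim_k A \le |k|$.
\end{prop}

\begin{proof}
Choose a family $(a_\lambda \mid \lambda \in k)$ which spans $A$ and takes each of the values $0$ and $1$ infinitely often. For an $A$-module $M$, let $G(M)$ have the space $M$ at the vertex $2$ and $N = \bigoplus_{\lambda \in k} Mv_\lambda$ at the vertex $1$, where the $v_\lambda$ are formal symbols and
\[ t(mv_\lambda) = \lambda m v_\lambda, \qquad p(mv_\lambda) = m, \qquad q(mv_\lambda) = a_\lambda m. \]
The subgroup $M$ is the image of an idempotent of $\Gamma$. We have $m' = a_\lambda m$ if and only if there is $u \in N$ with $tu = \lambda u$, $pu = m$ and $qu = m'$. So (a) implies (b) in Definition~\ref{def:encode}.

Conversely, let $\theta$ be a pp-formula over $\Gamma$ whose free variables $m$ range over $M$. We split each bound variable and each equation into its components at the two vertices. Then $\theta$ asserts that there are $u = (u_1,\dots,u_r) \in N^r$ and a tuple $m'$ in $M$ with
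\[ B(t)\,u = 0 \qquad \textrm{and} \qquad L(m,m') = \sum_{j=1}^r \big( p\,c_j(t) + q\,d_j(t) \big) u_j. \]
Here $B$ is a matrix over $k[t]$, $L$ is a matrix over $k$ with $l$ rows, and $c_j,d_j \in k[t]^l$. We bring $B$ to Smith normal form and change the variables $u$ accordingly. So we may assume that the first condition reads $b_j(t)u_j = 0$ for $1 \le j \le r$, where $b_j \in k[t]$ may be zero.

The solutions of $b_j(t)u_j = 0$ form the sum of the spaces $Mv_\lambda$ with $b_j(\lambda) = 0$. Therefore $\theta$ says that for some $m'$ we have
\[ L(m,m') \in \sum_{j=1}^r H_j(M), \qquad \textrm{where} \quad H_j(M) = \sum_{b_j(\lambda) = 0} \big( c_j(\lambda) + d_j(\lambda)a_\lambda \big) M \subseteq M^l. \]
It suffices to define each $H_j(M)$ by a pp-formula over $A$ which does not depend on $M$. If $b_j \ne 0$, the sum is finite and this is clear.

If $b_j = 0$, let $W_j \subseteq k^l$ be the span of the coefficient vectors of $c_j$ and $d_j$. Clearly $H_j(M) \subseteq W_j \otimes_k M$. The values of a polynomial in $k[t]^l$ on an infinite subset of $k$ span the same space as its coefficients. We apply this to $c_j$ on the set where $a_\lambda = 0$, and to $c_j + d_j$ on the set where $a_\lambda = 1$. It follows that $H_j(M) = W_j \otimes_k M$, and this subgroup is defined by linear equations over $k$.
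\end{proof}

\subsection{Wild algebras}

\begin{thm} \label{thm:wild}
Let $k$ be an infinite field and let $\Lambda$ be a ring which encodes $k\langle X,Y \rangle$. For instance, $\Lambda$ may be any ring with a ring epimorphism to some $M_n(k\langle X,Y \rangle)$ or to $k[x,y,z]/(x,y,z)^2$.
\begin{enumerate}
\item For every $k$-algebra $A$ with $\dim_k A \le |k|$, the space $\Zg A$ is homeomorphic to a locally closed subspace of $\Zg\Lambda$.
\item If $k$ is uncountable, then neither $\Zg\Lambda$ nor $\Zg\Lambda\op$ is sober, and each of them contains a point without an elementary dual.
\end{enumerate}
\end{thm}

\begin{proof}
The examples are covered by Lemma~\ref{lem:encode}(1) and (2). By Lemma~\ref{lem:encode}(3) and Proposition~\ref{prop:universal}, $\Lambda$ encodes $\Gamma$ and hence $A$. So (1) follows from Proposition~\ref{prop:transfer}.

If $k$ is uncountable, we can take for $A$ the algebra $R$ from Construction~\ref{constr:R}. The closure $\overline{Z} \subseteq \Zg\Lambda$ is irreducible, and $Z$ is a non-empty open subset of it, being locally closed in $\Zg\Lambda$. A generic point of $\overline{Z}$ would thus lie in $Z$ and be generic there. By Theorem~\ref{thm:main}(1) there is no such point. On the other hand, $E$ is a generic point of $\overline{DZ} = D(\overline{Z})$. So $\Zg\Lambda$ is not sober, and $E$, viewed as a point of $\Zg\Lambda\op$, has no elementary dual. The other two assertions follow in the same way with $A = R\op$.
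\end{proof}

\begin{expl}
Let $\Lambda$ be the path algebra of the quiver with two vertices and three parallel arrows. Sending the vertices to $e_{11},e_{22}$ and the arrows to $e_{21}$, $Xe_{21}$ and $Ye_{21}$ defines a ring epimorphism $\Lambda \to M_2(k\langle X,Y \rangle)$. It is the universal localization at the first arrow. So this $5$-dimensional hereditary algebra has a non-sober Ziegler spectrum whenever $k$ is uncountable. The same is then true of the Ziegler spectrum of its derived category, which is a disjoint union of copies of $\Zg\Lambda$ by~\cite{GaP05}.

The theorem also applies to the commutative rings $\bbC[x,y,z]/(x,y,z)^2$, $\bbC[x,y,z]$ and $\bbC[[x,y,z]]$, and to the group algebra of an elementary abelian $p$-group of rank three over an uncountable field of characteristic $p$.
\end{expl}

For hereditary algebras we obtain a complete answer.

\begin{cor} \label{cor:hereditary}
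Let $\Lambda$ be a connected finite dimensional hereditary algebra over a field $k$. Then $\Zg\Lambda$ is sober if and only if $k$ is countable or $\Lambda$ is of finite or tame representation type.
\end{cor}

\begin{proof}
If $k$ is countable, Proposition~\ref{prop:herzog}(3) applies. If $\Lambda$ is of finite type, then $\Zg\Lambda$ is discrete. If $\Lambda$ is tame, then $\Zg\Lambda$ has finite Cantor--Bendixson rank~\cite{Pre98,Rin98}. In both cases every irreducible closed set has a relatively isolated point, and such a point is generic.

In the remaining case $k$ is uncountable and $\Lambda$ is strictly wild~\cite[\S8]{CB92}. This means that there are a finite field extension $K$ of $k$ and a $\Lambda$-$K\langle X,Y \rangle$-bimodule, free of finite rank $n$ over $K\langle X,Y \rangle$, whose tensor functor is fully faithful on all modules. Equivalently, the structure map $\Lambda \to M_n(K\langle X,Y \rangle)$ is a ring epimorphism. Now apply Theorem~\ref{thm:wild} over $K$.
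\end{proof}

Our methods do not decide whether the Ziegler spectrum is sober for all von Neumann regular rings, or for all tame finite dimensional algebras.

% ------------------------------------------------------------------------------
\appendix

\section{Spectra of abelian categories}
\label{sec:abelian}

Here we prove Proposition~\ref{prop:transfer}. We pass to abelian categories because elementary duality then amounts to taking the opposite category.

\subsection{The category of pairs}

For a small abelian category $\A$, let $\Sp\A$ be the set of isomorphism classes of indecomposable injective objects of the Grothendieck category $\Ind\A$. The sets
\[ O(a) = \{ E \in \Sp\A \mid \Hom(a,E) \ne 0 \}, \qquad a \in \A, \]
form a basis of a topology~\cite{Her97,Kra97}. If $a$ is a subquotient of $b$, then $O(a) \subseteq O(b)$.

Let $\X$ be a class of $\Lambda$-modules. The category $\bbL(\X)$ has as objects the pairs over $\Lambda$. A morphism is a family of homomorphisms between the values of two pairs on the modules in $\X$ whose graphs are defined by a single pp-formula. This category is abelian, with kernels and cokernels computed on each module in $\X$. The subobjects of $\varphi/\psi$ are the pairs $\theta/\psi$ with $\theta$ between $\psi$ and $\varphi$. We write $\bbL(\Lambda)$ when $\X$ is the class of all modules. Let $C_\X \subseteq \Zg\Lambda$ be the closed set of points $N$ such that every pair closed on all of $\X$ is closed on $N$.

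\begin{prop}[{\cite{Her97,Kra97}, \cite[Chapters 10, 12 and 14]{Pre09}}] \label{prop:functor}
There are homeomorphisms
\[ C_\X \cong \Sp\big(\bbL(\X)\op\big) \qquad \textrm{and} \qquad DC_\X \cong \Sp\big(\bbL(\X)\big). \]
They identify $C_\X \cap (\varphi/\psi)$ and $DC_\X \cap (D\psi/D\varphi)$, respectively, with the basic open sets attached to the object $\varphi/\psi$.
\end{prop}

\subsection{Subcategories closed under subquotients}

\begin{lem} \label{lem:devissage}
Let $\A$ be a full additive subcategory of a small abelian category $\B$ which is closed under subobjects and quotients. Then $\Sp\A$ is homeomorphic to the open subset $U = \bigcup_{a \in \A} O(a)$ of $\Sp\B$, compatibly with the sets $O(a)$. For $b \in \B$ we have
\begin{equation} \label{eqn:trace}
U \cap O(b) = \bigcup \{ O(a) \mid a \in \A \textrm{ is a subquotient of } b \}.
\end{equation}
\end{lem}

\begin{proof}
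The functor $\Ind\A \to \Ind\B$ is exact and fully faithful. A morphism from an object of $\B$ to an object of $\Ind\A$ factors through an object of $\A$. Also, a quotient of $a \in \A$ in $\Ind\B$ is a direct limit of quotients of $a$ in $\B$. It follows that $\Ind\A$ is closed under subobjects, quotients and coproducts in $\Ind\B$.

Hence each $X \in \Ind\B$ has a largest subobject $\tau X$ in $\Ind\A$. The functor $\tau$ is right adjoint to the exact inclusion, so it preserves injective objects. A point $E \in \Sp\B$ lies in $U$ if and only if $\tau E \ne 0$. In that case $\tau E$ is a uniform injective object of $\Ind\A$, and $E$ is its injective envelope in $\Ind\B$.

Conversely, a point $E' \in \Sp\A$ is uniform in $\Ind\B$, so its injective envelope $E$ there is indecomposable. The object $\tau E$ is an essential extension of $E'$ in $\Ind\A$, so it equals $E'$. Thus $\tau$ gives a bijection $U \to \Sp\A$. It respects the sets $O(a)$ since $\Hom(a,E) = \Hom(a,\tau E)$.

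It remains to prove~\eqref{eqn:trace}, which shows in particular that this bijection is a homeomorphism. The inclusion $\supseteq$ is clear. Let $E \in U$ and let $b \to E$ be non-zero. Its image meets $\tau E$, so there is a subobject $b' \subseteq b$ in $\B$ which maps non-trivially into $\tau E$. This map factors through some $a_0 \in \A$. The image $a$ of $b' \to a_0$ lies in $\A$, it is a subquotient of $b$, and $E \in O(a)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:transfer}]
Let $\X$ be the class of all modules $G(M)$ from Definition~\ref{def:encode}. Translating pp-formulas over $A$ into pp-formulas over $\Lambda$ gives a faithful exact functor $\bbL(A) \to \bbL(\X)$. Subobjects and morphisms are given by pp-formulas, so the implication from (b) to (a) shows that this functor is full and that its essential image is closed under subobjects. By exactness, the image is closed under quotients as well.

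We apply Lemma~\ref{lem:devissage} to this embedding and to its opposite. By Proposition~\ref{prop:functor}, this identifies $\Zg A$ with an open subset of $C_\X$, and $\Zg A\op$ with an open subset of $DC_\X$.

Let $C \subseteq \Zg A$ be closed and let $\varphi/\psi$ be a pair over $\Lambda$. By~\eqref{eqn:trace}, $\overline{C}$ meets $(\varphi/\psi)$ if and only if $C$ meets $(\varphi'/\psi')$ for some pair $\varphi'/\psi'$ over $A$ which is a subquotient of $\varphi/\psi$ in $\bbL(\X)$. Likewise, $\overline{DC}$ meets $(D\psi/D\varphi)$ if and only if $DC$ meets $(D\psi'/D\varphi')$ for some such pair. These two conditions are equivalent by Proposition~\ref{prop:herzog}(1) for $A$. The same proposition for $\Lambda$ now gives $D(\overline{C}) = \overline{DC}$.
\end{proof}

% ------------------------------------------------------------------------------
\end{document}
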